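\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\tO}{\widetilde O}
\newcommand{\Cover}{\textup{\textsc{Cover}}}
\newcommand{\Extract}{\textup{\textsc{Extract}}}

\title{Matching Map Recovery in Subquadratic Time\\ at Nearly the Minimax Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two samples of noisy $d$-dimensional feature vectors, $N$ in total, share an unknown number of features, and the task is to find the matching pairs. In high dimension this is possible once the signal-to-noise ratio is of order $\lambda=(d\log N)^{1/4}$. For arbitrary features, however, the known algorithms with running time $N^{2-\Omega(1)}$ need a ratio of order $\sqrt d$. We close this gap up to an arbitrarily small power of the dimension. For every $\delta\in(0,1/4]$ and $d\ge(\log N)^{1+\Omega(1)}$, we recover the matching exactly with $O(d^{3/2}N^{2-\delta})$ operations whenever the ratio is at least $\lambda(d/\log N)^\delta$. The features are arbitrary, both samples may contain outliers, and the noise levels are unknown. The main step is a structure theorem: with about $N^{3/2}$ distance evaluations, the search can be confined to almost equilateral subsets of the data. The result also holds when the noise vectors have correlations of order $d^{-1/2}$. In that model we prove a converse. Under the Orthogonal Vectors conjecture, the best exponent of $N$ tends to $2$ as $\delta\to0$, so the minimax rate itself is not attainable in truly subquadratic time.
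\end{abstract}

\section{INTRODUCTION}

Matching two collections of feature vectors is a basic step in image registration, in the alignment of text embeddings and in the integration of single-cell data. The vectors are noisy, many have no counterpart, and the collections are often too large for every pair to be compared. Statistical theory says how well separated the features must be for the matching to be recoverable, but its procedures start from all pairwise distances. Fast nearest-neighbor methods avoid this cost, but their guarantees need a much larger separation. This paper determines how much separation a subquadratic algorithm needs.

We use the model of \citet{MGHD23}. One observes
\begin{equation}\label{model}
X_i=\theta_i+\xi_i,\quad i\in[n],\qquad\qquad X^\#_j=\theta^\#_j+\xi^\#_j,\quad j\in[m],
\end{equation}
where the features $\theta_i,\theta_j^\#\in\R^d$ are deterministic and unknown. There are a set $S^*\subset[n]$ of unknown size $k^*\ge1$ and an injection $\pi^*:S^*\to[m]$ with $\theta_i=\theta^\#_{\pi^*(i)}$ for $i\in S^*$. The remaining points are outliers. The two samples have unknown noise levels $\sigma$ and $\sigma^\#$, and we put $\sigma_0^2=\sigma^2+\sigma^{\#2}>0$.

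We pool the samples into one family $Z_u=\theta_u+\xi_u$, $u\in V$, with noise levels $\sigma_u\in\{\sigma,\sigma^\#\}$, and write
\[
N=|V|=n+m,\qquad L=\log N,\qquad \lambda=(dL)^{1/4}.
\]
A \emph{cross pair} has one point in each sample. The noise vectors are centered and jointly Gaussian, with
\begin{equation}\label{noise}
\mathbf E[\xi_u\xi_v^\top]=\Gamma_{uv}\mathbf I_d,\qquad
\big|\Gamma_{uv}-\sigma_u^2\mathbf 1\{u=v\}\big|\le\sigma_0^2/\sqrt d .
\end{equation}
The independent noise of \citet{MGHD23} is the case $\Gamma_{uv}=\sigma_u^2\mathbf 1\{u=v\}$. The signal-to-noise ratio, or separation, is
\[
\kappa=\min\big\{\|\theta_i-\theta^\#_j\|/\sigma_0:\ (i,j)\text{ is not a matching pair}\big\}.
\]

For $d\gtrsim L$, the minimax separation for exact recovery is of order $\lambda$. This was shown by \citet{CD16} without outliers and by \citet{MGHD23} with outliers on both sides. The rate is the same under \eqref{noise}; see Lemma~\ref{lem:select}. The second paper asks whether statistical optimality is compatible with tractable computation, and answers with a minimum cost flow on the complete bipartite graph, which takes at least $nm$ operations.

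Call an algorithm \emph{truly subquadratic} if it runs in time $N^{2-\varepsilon}d^{O(1)}$ for a fixed $\varepsilon>0$. The obstacle to such an algorithm is that the noise is much longer than the gaps between features. A matching pair is at distance about $\sigma_0\sqrt d$, and a wrong pair can be at distance about $\sigma_0\sqrt{d+\kappa^2}$. An approximate nearest-neighbor algorithm therefore needs relative accuracy $\epsilon\asymp\kappa^2/d$. The best general bound we know for this task is $N^{2-\widetilde\Omega(\epsilon^{1/3})}$ \citep{ACW16}. It is truly subquadratic only when $\kappa\gtrsim\sqrt d$.

Our contributions are as follows.
\begin{itemize}
\item We show that, for any data set, about $N^{3/2}$ distance evaluations confine all matching pairs to a short list and a family of almost equilateral sets (Theorem~\ref{thm:cover}).
\item We deduce that $\pi^*$ can be recovered with $O(d^{3/2}N^{2-\delta})$ operations when $\kappa\ge\lambda(d/L)^\delta$, for any $\delta\in(0,1/4]$ (Theorem~\ref{thm:main}).
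\item We prove that in the model \eqref{model}--\eqref{noise}, under the Orthogonal Vectors conjecture, every truly subquadratic algorithm loses some positive power of $d/L$ (Theorem~\ref{thm:lower}).
\end{itemize}
Thus the exponent of $d$ in the separation needed for truly subquadratic matching drops from $1/2$ to any number above the minimax exponent $1/4$.

\section{RELATED WORK}

Separation rates for feature matching have also been obtained with outliers on one side \citep{GMD22} and under an unknown shift and scaling \citep{GKM26}. For random features, recovery thresholds are studied by \citet{DCK19}, \citet{KNW22} and \citet{WYFM26}. These works are concerned with when recovery is possible and do not aim at subquadratic time.

Locality-sensitive hashing \citep{IM98} finds $(1+\epsilon)$-approximate nearest neighbors of all points in time $N^{2-\Theta(\epsilon)}$. Its data-dependent version \citep{AR15} reduces arbitrary data to pseudo-random data. We follow the same principle with a different reduction. Under the Orthogonal Vectors conjecture, the exponent of any algorithm for this problem tends to $2$ as $\epsilon\to0$ \citep{Rub18}, so it cannot serve us as a black box. \citet{AAKK14} and \citet{KSW26} handle large Gaussian noise by spectral methods, assuming that the features lie in a low-dimensional subspace.

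For independent random features, matching is a version of the light bulb problem. \citet{Val15} solved that problem in truly subquadratic time by amplifying inner products, adding vectors with random signs and using fast matrix multiplication. Refinements are due to \citet{KKK18}, \citet{Alm19} and \citet{AAZ24}. These algorithms need almost all pairs to be nearly orthogonal, which fails for clustered or otherwise structured features. Our new step removes this requirement. It uses the fact that two noisy copies of one feature are at nearly the same distance from \emph{every} other point. We apply the splitting rule of \citet{Ind01} for $\ell_\infty$ search to the distances from random landmarks, and prove that whatever cannot be split is almost equilateral. On those sets we use Valiant's method in Alman's polynomial form, with a bitwise decoding similar to that of \citet{Pag13}.

Our lower bound starts from the communication protocol of \citet{Rub18}. With such protocols, \citet{Che18} showed that a power of $d/\log N$ is the critical approximation factor for the largest inner product between two sets. We must also control inner products within each set. \citet{KM19} do this with Reed--Solomon codes. We adapt their construction to the rank-metric codes of \citet{Gab85}, which makes the gap a fixed power of the inverse correlation. The count of subspace polynomials that we use is familiar from list decoding \citep{BKR10}.

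\section{MAIN THEORETICAL RESULTS}\label{sec:main}

Arithmetic operations, comparisons, square roots and random draws have unit cost. The notation $\tO$ hides powers of $\log N$. Throughout, $N$ exceeds a large absolute constant and $d\ge L$.

Fix $\alpha\in[1/6,3/10]$ and $\mu=\mu(N)\ge1$ such that, for all $B\le N$, a $B\times\lceil B^\alpha\rceil$ matrix can be multiplied by a $\lceil B^\alpha\rceil\times B$ matrix in $O(\mu B^2)$ operations. One may take $\alpha=1/6$ and $\mu=L^{O(1)}$ \citep{Cop82,Wil14}. One may also take $\alpha=3/10$ and $\mu=N^{\epsilon}$ for any fixed $\epsilon>0$ \citep{LG12}. The procedure has one tuning parameter $\gamma\in(0,1]$, which sets its speed. Put
\[
\beta=\frac{2}{1+\alpha\gamma}>\frac32,\qquad H=2000\,\frac dL\log\frac{ed}{L}.
\]
The subroutines \Cover{} and \Extract{} are defined in Sections~\ref{sec:cover} and~\ref{sec:extract}. Both add pairs to a common list of candidates.

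\begin{enumerate}
\item Draw $g\sim\mathcal N(0,\mathbf I_d)$ and compute $s=\min_{i,j}|\langle g,X_i-X^\#_j\rangle|$ by sorting.
\item Loop over $\bar\sigma=2^js/\sqrt d$ for integers $|j|\le4\log_2N+2$, over $b=i\bar\sigma^2\sqrt{dL}$ for integers $0\le i\le\sqrt{d/L}$, and over the two samples. Set $b_u=b$ on the chosen sample and $b_u=0$ on the other. Define
\begin{equation}\label{D}
D(u,v)=\big(\|Z_u-Z_v\|^2+b_u+b_v\big)^{1/2},\qquad t=240\,\bar\sigma\sqrt L .
\end{equation}
Run $\Cover(V)$, and run \Extract{} on every set that it outputs.
\item Let $\Phi$ be the least value of $\|X_i-X^\#_j\|^2$ over the listed cross pairs. Output as $\widehat\pi$ the listed cross pairs with $\|X_i-X^\#_j\|^2\le(1+228\sqrt{L/d})\,\Phi$.
\end{enumerate}
If $d\ge N$, Steps 1 and 2 are replaced by listing all pairs. In Step 2, $\bar\sigma$ is a guess for $\sigma_0$, and the weights $b_u$ compensate for the difference between the two noise levels.

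\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1/4]$ and $\eta,c>0$, and run the procedure with $\alpha=0.3$ and $\gamma=1.95\,\delta$. It uses $O(d^{3/2}N^{2-\delta})$ operations. If $N\ge N_0(\delta,\eta,c)$, $d\ge L^{1+\eta}$ and
\[
\kappa\ge c\,\lambda\,(d/L)^{\delta},
\]
then $\prob(\widehat\pi=\pi^*)\ge1-1/N$.
\end{theorem}

For $d=N^{o(1)}$ the cost is $N^{2-\delta+o(1)}$. The endpoint $\delta=1/4$ corresponds to $\kappa\ge c\sqrt d$. There the exponent is $7/4$ however small $c$ is, while the exponents of approximate nearest-neighbor algorithms tend to $2$ as $c\to0$. Theorem~\ref{thm:main} is a case of the following trade-off.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds for all $\gamma\in(0,1]$. The procedure uses $\tO(\mu d^{3/2}N^\beta)$ operations. If $d\ge CL$ and
\begin{equation}\label{cond}
\min\big(\kappa,\ \kappa^2/\sqrt d\big)\ge C\,H^\gamma\sqrt L\,\log L,
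\end{equation}
then $\prob(\widehat\pi=\pi^*)\ge1-1/N$.
\end{theorem}

For instance, take $\alpha=1/6$, $\gamma=1/\log H$ and $d\ge L\log^2L$. Then a separation of order $\lambda\sqrt{\log\log N}$ suffices, and the cost is $\tO(d^{3/2}N^{2-1/(4\log H)})$. In polylogarithmic dimension this is $N^{2-\Omega(1/\log\log N)}$.

We turn to the converse. In the Orthogonal Vectors problem, one is given two lists of $n$ vectors in $\{0,1\}^{\lfloor c\log n\rfloor}$ and must decide whether some vector of the first list is orthogonal to some vector of the second. The \emph{Orthogonal Vectors conjecture} states that for every $\varepsilon>0$ there is a $c$ for which no bounded-error randomized algorithm does this in time $O(n^{2-\varepsilon})$.\footnote{This conjecture was traditionally derived from the Strong Exponential Time Hypothesis. We do not assume that hypothesis, which is contradicted by the refutation of the Exponential Time Hypothesis announced by \citet{OAI26}. As far as we know, the Orthogonal Vectors conjecture remains open.} In the next statement, algorithms run on a word RAM and receive the coordinates rounded to $d^{O(1)}$ binary digits.

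\begin{theorem}\label{thm:lower}
Assume the Orthogonal Vectors conjecture. For every $\varepsilon>0$ there is $\delta>0$ such that no randomized algorithm with running time $N^{2-\varepsilon}d^{O(1)}$ recovers $\pi^*$ with probability at least $2/3$ on all sufficiently large instances of \eqref{model}--\eqref{noise} with $d\ge L^2$ and $\kappa\ge\lambda(d/L)^\delta$. This holds even if $n=m$, $k^*=1$, and $\sigma=\sigma^\#$ is known.
\end{theorem}

Under the conjecture, then, separation $\lambda(d/L)^\delta$ allows truly subquadratic recovery in this model if and only if $\delta>0$. The lower bound uses the small correlations permitted by \eqref{noise}, and we do not prove it for exactly independent noise. The upper bounds cover both cases.

\section{INTERMEDIATE RESULTS AND PROOFS OF THE THEOREMS}\label{sec:proofs}

We first reduce the statistical problem to a deterministic search, which we then solve in two stages. The lemmas are proved in Appendix~\ref{app}.

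\subsection{Matching Pairs Are Twins}

The noise enters the upper bounds only through one event.

\begin{lemma}\label{lem:conc}
Let $r_{uv}=\|\theta_u-\theta_v\|$, and let $\Omega_0$ be the event that for all distinct $u,v\in V$,
\begin{equation}\label{event}
\Big|\|Z_u-Z_v\|^2-r_{uv}^2-(\sigma_u^2+\sigma_v^2)d\Big|\le76\,\sigma_0\sqrt L\,\big(r_{uv}+\sigma_0\sqrt d\big).
\end{equation}
Then $\prob(\Omega_0)\ge1-2N^{-2}$.
\end{lemma}

On this event, it is enough to produce any list that contains the matching pairs.

\begin{lemma}\label{lem:select}
Let $d\ge228^2L$ and $\kappa\ge31\lambda$. On $\Omega_0$, the least distance between the points of a cross pair lies in $[\frac12\sigma_0\sqrt d,\,2\sigma_0\sqrt d]$, and Step 3 returns $\pi^*$ from every list that contains all matching pairs.
\end{lemma}

Given a symmetric function $D$ on $V\times V$, call distinct $u,v$ \emph{$t$-twins} if
\[
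|D(u,a)-D(v,a)|\le t\qquad\text{for all }a\notin\{u,v\}.
\]
The triangle inequality would give this for matching pairs only with $t$ of order $\sigma_0\sqrt d$. In fact it holds with $t$ of order $\sigma_0\sqrt L$.

\begin{lemma}\label{lem:twins}
Under the assumptions of Lemma~\ref{lem:select}, fix data in $\Omega_0$. With probability at least $1-2N^{-2}$ over $g$, some iteration of Step 2 has the following properties. We have $0<t\le480\,\sigma_0\sqrt L$, every matching pair $\{u,v\}$ is a pair of $t$-twins, and for all $a\notin\{u,v\}$,
\[
D(u,a)-D(u,v)\ge\tfrac14\sigma_0\min\big(\kappa,\kappa^2/\sqrt d\big)-t.
\]
\end{lemma}

\subsection{Covering the Twins by Almost Equilateral Sets}\label{sec:cover}

In this subsection $D$ is any symmetric function and $t>0$. Put
\[
J=\lceil\log_{5/4}\log_2N\rceil,\qquad w=2Jt .
\]
A median of a list is a number such that at most half of the entries are strictly larger and at most half are strictly smaller. For $U\subset V$ and $\nu=|U|$, the call $\Cover(U)$ does the following.
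\begin{enumerate}
\item[(a)] If $\nu\le N^{1/3}$, list all pairs in $U$ and stop.
\item[(b)] Draw $\lceil8L\sqrt\nu\rceil$ \emph{landmarks} independently and uniformly from $U$. List all pairs in $U$ that contain a landmark. Let $R$ be $U$ with the landmarks removed.
\item[(c)] For each landmark $a$ in turn, put $f=D(\cdot,a)$ and repeat the following as long as two values of $f$ on $R$ differ by more than $w$. Let $f_0$ be a median of $f$ on $R$. After changing the signs of $f$ and $f_0$ if necessary, $\max_Rf>f_0+Jt$. Set
\[
R_j=\{x\in R:f(x)>f_0+jt\},\qquad q_j=|R_j|/|R|.
\]
Choose $0\le j<J$ with $q_{j+1}\ge q_j^{5/4}$. Call $\Cover(R_j)$, and delete $R_{j+1}$ from $R$.
\item[(d)] If $R$ is not empty, output the \emph{core} $K=R$, together with $\nu$ and a median $\ell$ of $D(x_0,\cdot)$ on $K$. Here $x_0$ is any point of $K$.
\end{enumerate}
Call an output $(K,\nu,\ell)$ \emph{almost equilateral} if
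\begin{equation}\label{equi}
\#\{y\in K:|D(x,y)-\ell|>3w\}\le5\sqrt\nu\qquad\text{for every }x\in K.
\end{equation}

\begin{theorem}[Equilateral cover]\label{thm:cover}
The call $\Cover(V)$ has the following properties.
\begin{enumerate}
\item[(i)] The sum of $\nu^{5/4}$ over all recursive calls is at most $N^{5/4}(1+\log_2N)$. The total number of evaluations of $D$, other operations and listed pairs is $\tO(N^{3/2})$.
\item[(ii)] Every pair of $t$-twins is listed or is contained in a core.
\item[(iii)] With probability at least $1-N^{-4}$, all outputs are almost equilateral.
\end{enumerate}
\end{theorem}

\begin{proof}
In (c) we have $q_0\le1/2$ and $q_J\ge1/N$. If $q_{j+1}<q_j^{5/4}$ for all $j<J$, then $q_J<2^{-(5/4)^J}\le1/N$, which is impossible. So the required $j$ exists. The deleted set contains $R_J$ and is not empty, so the loop ends.

(i) At each deletion,
\[
|R_j|^{5/4}+|R\setminus R_{j+1}|^{5/4}\le\big(q_{j+1}+(1-q_{j+1})\big)|R|^{5/4}=|R|^{5/4}.
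\]
By telescoping, the sizes $\nu'$ of the children of a call satisfy $\sum\nu'^{\,5/4}\le\nu^{5/4}$. Each child has $\nu'\le\nu/2$, so the recursion has at most $1+\log_2N$ levels. This gives the bound on the sum.

A call that stops in (a) costs $O(\nu^2)=O(N^{1/4}\nu^{5/4})$. Any other call evaluates and sorts $f$ once per landmark, at total cost $\tO(\nu^{3/2})=\tO(N^{1/4}\nu^{5/4})$. After sorting, a deletion costs $\tO(|R_j|)$, which we charge to the child. Summing over calls gives $\tO(N^{3/2})$.

(ii) We use induction on $|U|$. Let $u,v\in U$ be twins that are not listed in (a) or (b). Neither is a landmark, so $|f(u)-f(v)|\le t$ for every $f$ used in (c). Suppose both are in $R$ before a deletion. If one is in $R_{j+1}$, then both are in $R_j$, and the induction hypothesis applies. Otherwise both stay in $R$. If they stay to the end, they are in the core.

(iii) Condition on the past at the start of a call, and put $M=\sqrt\nu$. Suppose that $x,x'\in U$ satisfy $|D(x,a)-D(x',a)|>w$ for more than $M$ points $a\in U$. The probability that none of these points is a landmark is at most $(1-\nu^{-1/2})^{8L\sqrt\nu}\le N^{-8}$. If one is a landmark, $x$ and $x'$ cannot both be in the core. There are at most $N^2$ pairs per call and, by (i), at most $N^2$ calls. So with probability at least $1-N^{-4}$, every core satisfies
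\begin{equation}\label{rows}
\#\{y\in K:|D(x,y)-D(x',y)|>w\}\le M\qquad\text{for all }x,x'\in K.
\end{equation}

Thus the rows of the matrix $D$ on $K$ nearly agree. We now use symmetry to show that the matrix is nearly constant. If $|K|\le4M$, then \eqref{equi} is trivial, so let $|K|>4M$. Put $h(y)=D(x_0,y)$, and call $y$ \emph{bad for} $x$ if $|D(x,y)-h(y)|>w$. By \eqref{rows}, at most $M$ points are bad for any given $x$. Let
\[
S=\{x\in K:h(x)\le\ell\},\qquad T=\{y\in K:h(y)>\ell+2w\}.
\]
Then $|S|>2M$. If also $|T|>2M$, then $M|S|+M|T|<|S||T|$. Hence there is $(x,y)\in S\times T$ in which neither point is bad for the other. For this pair,
\[
h(y)\le D(x,y)+w=D(y,x)+w\le h(x)+2w\le\ell+2w,
\]
a contradiction. So $|T|\le2M$. In the same way, at most $2M$ points have $h<\ell-2w$. For a given $x$, every $y$ that is outside these two sets and is not bad for $x$ has $|D(x,y)-\ell|\le3w$. This is \eqref{equi}.
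\end{proof}

\subsection{Searching an Almost Equilateral Set}\label{sec:extract}

Now let $D$ be given by \eqref{D}, and let $d\le N$. For an output $(K,\nu,\ell)$ of \Cover{} we have $N^{1/3}<\nu\le N$ and $|K|\le\nu$. Set
\[
B_0=\nu^{\beta/2}\ge\nu^{3/4},\qquad B=\lceil100LB_0\rceil,\qquad p=\Big\lceil\frac{\alpha\log B_0}{\log H}\Big\rceil,\qquad F(x,y)=\big(\ell^2-D(x,y)^2\big)^p .
\]
The kernel $F$ is small on pairs at distance close to $\ell$, and it has low rank.

\begin{lemma}\label{lem:rank}
There are maps $\phi,\phi':K\to\R^r$, with $r\le4000\,dB_0^\alpha$, such that $F(x,y)=\langle\phi(x),\phi'(y)\rangle$. Each value of these maps can be computed in $\tO(r)$ operations.
\end{lemma}

Give the elements of $V$ distinct labels of $\lceil\log_2N\rceil$ bits. If $|K|\le B$, then \Extract{} lists all pairs in $K$. Otherwise it performs $4\lceil\log_2N\rceil$ independent rounds of the following.
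\begin{enumerate}
\item[(a)] Draw independent uniform maps $h,h':K\to[B]$ and $\epsilon,\epsilon':K\to\{-1,1\}$.
\item[(b)] For each bit position $k$ and each $c\in\{0,1\}$, compute the $B\times B$ matrix
\[
S^{k,c}_{ij}=\sum_{\substack{x:\ h(x)=i\\ \text{bit $k$ of $x$ is }c}}\ \ \sum_{y:\ h'(y)=j}\epsilon(x)\epsilon'(y)F(x,y).
\]
Compute also the matrix $T^{k,c}$, defined in the same way with the bit condition imposed on $y$ instead of $x$.
\item[(c)] For each $(i,j)$, form two labels. Bit $k$ of the first is a value $c$ maximizing $|S^{k,c}_{ij}|$. Bit $k$ of the second is a value $c$ maximizing $|T^{k,c}_{ij}|$. If both are labels of points, list that pair.
\end{enumerate}

\begin{theorem}[Search in a core]\label{thm:extract}
\Extract{} uses $\tO(\mu d\nu^\beta)$ operations and lists $\tO(\nu^\beta)$ pairs. Suppose that \eqref{equi} holds and that distinct $u,v\in K$ satisfy
\begin{equation}\label{margin}
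D(u,a)\ge D(u,v)+12H^\gamma w\qquad\text{for all }a\notin\{u,v\}.
\end{equation}
Then $\{u,v\}$ is listed with probability at least $1-N^{-4}$.
\end{theorem}

\begin{proof}
Since $B^2=\tO(\nu^\beta)$, the bound on the list is clear, and so is the case $|K|\le B$. Let $B<|K|$. By Lemma~\ref{lem:rank}, each matrix in (b) is the product of a $B\times r$ and an $r\times B$ matrix. The factors are signed sums of values of $\phi$ and $\phi'$, and cost $\tO(\nu r)=\tO(d\nu^{1.3})$ to form. The product splits into $O(d)$ products with inner dimension $\lceil B^\alpha\rceil$, so it costs $O(\mu dB^2)$. This proves the operation count.

Call $(x,y)\in K^2$ \emph{regular} if $|D(x,y)-\ell|\le3w$. As $|K|>5\sqrt\nu+2$, some $a\in K\setminus\{u,v\}$ makes $(u,a)$ regular. Then \eqref{margin} gives $\ell-D(u,v)\ge9H^\gamma w$. In particular $\ell\ge3w$ and $\ell^2-D(u,v)^2\ge9H^\gamma w\ell$. A regular pair has $|\ell^2-D(x,y)^2|\le3w(2\ell+3w)\le9w\ell$. Since $H^{\gamma p}\ge B_0^{\alpha\gamma}=\nu/B_0$, it follows that
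\begin{equation}\label{gap}
|F(x,y)|\le(B_0/\nu)\,F(u,v)\qquad\text{for every regular }(x,y).
\end{equation}

Fix a round. The \emph{block} is the set of pairs $(x,y)$ with $h(x)=h(u)$ and $h'(y)=h'(v)$. By \eqref{equi} and symmetry, there are at most $5\nu^{3/2}$ irregular pairs, and at most $10\sqrt\nu$ of them have $x=u$ or $y=v$. So the block contains an irregular pair other than $(u,v)$ with probability at most
\[
5\nu^{3/2}/B^2+10\sqrt\nu/B\le1/4 .
\]
The expected size of the block is at most $(1+\nu/B)^2\le4\nu^2/B^2$. Consider the entry $(h(u),h'(v))$ of one matrix in (b), and let $W$ be the contribution of the regular pairs. The variables $\epsilon(x)\epsilon'(y)$ are orthonormal, so \eqref{gap} yields
\[
\mathbf E[W^2]\le\frac{4B_0^2}{B^2}F(u,v)^2,\qquad
\prob\Big(|W|\ge\tfrac12F(u,v)\Big)\le\frac{16}{(100L)^2}.
\]
There are at most $10L$ matrices. Hence, with probability at least $1/2$, the block has no other irregular pair and all these contributions are smaller than $F(u,v)/2$ in absolute value. On this event, an entry exceeds $F(u,v)/2$ in absolute value exactly when its sum includes $(u,v)$. Step (c) then recovers the labels of $u$ and $v$. The probability that all rounds fail is at most $N^{-4}$.
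\end{proof}

\subsection{Matching Map Recovery}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For large $C$, the assumptions imply those of Lemma~\ref{lem:select}. If $d\ge N$, examining all pairs costs $O(dN^2)=O(d^{3/2}N^{3/2})$, and Lemmas~\ref{lem:conc} and~\ref{lem:select} finish the proof. Let $d<N$.

Step 1 costs $\tO(dN)$, and Step 2 has $\tO(\sqrt d)$ iterations. In each of them \Cover{} costs $\tO(dN^{3/2})$, and by Theorem~\ref{thm:cover}(i) its outputs satisfy
\[
\sum\nu^\beta\le N^{\beta-5/4}\sum\nu^{5/4}=\tO(N^\beta).
\]
By Theorem~\ref{thm:extract}, an iteration therefore costs $\tO(\mu dN^\beta)$ and lists $\tO(N^\beta)$ pairs. Step 3 costs $\tO(d)$ per listed pair. The total is $\tO(\mu d^{3/2}N^\beta)$.

For correctness, fix data in $\Omega_0$ and consider the iteration given by Lemma~\ref{lem:twins}. There $t=O(\sigma_0\sqrt L)$ and $w=O(\sigma_0\sqrt L\log L)$. For large $C$, condition \eqref{cond} thus implies \eqref{margin} for every matching pair. By Theorem~\ref{thm:cover}, each matching pair is listed or lies in a core, and all cores are almost equilateral except with probability $N^{-4}$. By Theorem~\ref{thm:extract}, all of the at most $N$ matching pairs are then listed, except with probability $N^{-3}$. In that case Lemma~\ref{lem:select} gives $\widehat\pi=\pi^*$. The total failure probability is at most $4N^{-2}+N^{-3}+N^{-4}\le1/N$.
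\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu=N^{0.01\delta}$. For $\delta\le1/4$ we have $\beta=2/(1+0.585\,\delta)\le2-1.02\,\delta$, which gives the operation count. Put $x=d/L\ge L^\eta$, so that $\lambda=\sqrt L\,x^{1/4}$. Since $1/4+\delta\ge2\delta$,
\[
\min\big(\kappa,\kappa^2/\sqrt d\big)\ge\min(c,c^2)\sqrt L\,x^{2\delta}.
\]
On the other hand, $H^\gamma\log L\le(2000\,x\log(ex))^{1.95\delta}\,\eta^{-1}\log x=o(x^{2\delta})$ as $x\to\infty$. So the assumptions of Theorem~\ref{thm:general} hold for large $N$.
\end{proof}

\subsection{Lower Bound}

The reduction has two stages. The first turns an instance of Orthogonal Vectors into nearly orthogonal unit vectors with a single correlated pair.

\begin{lemma}\label{lem:vectors}
Fix $\varepsilon\in(0,1)$ and $c>0$. There are a constant $\zeta>0$ and numbers $\rho=o(1)$ and $\tau=\exp(-\Theta(\sqrt{\log n}))$ with $\rho/\tau\ge\tau^{-\zeta}$ such that the following holds for large $n$. Given an instance of Orthogonal Vectors of dimension $\lfloor c\log n\rfloor$, a randomized algorithm running in time $n^{1+o(1)}$ assigns to each of the $2n$ input vectors $u$ a unit vector $z_u$ of dimension $n^{o(1)}$. If the instance has a solution, then with probability at least $n^{-\varepsilon/2}$ some solution $(u^*,v^*)$ satisfies
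\begin{equation}\label{planted}
\langle z_{u^*},z_{v^*}\rangle=\rho,\qquad|\langle z_x,z_y\rangle|\le\tau\quad\text{for all }x\ne y\text{ with }\{x,y\}\ne\{u^*,v^*\}.
\end{equation}
\end{lemma}

The second stage shows that a Gaussian projection of such vectors is an instance of feature matching. The features depend on the unknown solution, but the reduction never has to compute them.

\begin{lemma}\label{lem:embed}
Let $(z_u)_{u\in V}$ be unit vectors that satisfy \eqref{planted} for a cross pair $(u^*,v^*)$, with $0<\rho\le1/2$ and $0<\tau\le1/10$. Let $G$ be a matrix with $d=\lfloor1/(4\tau^2)\rfloor$ rows and independent standard Gaussian entries. Then the law of $(Gz_u)_{u\in V}$ is a mixture in which weight at least $1-N^2e^{-d/16}$ is carried by instances of \eqref{model}--\eqref{noise} with the single matching pair $(u^*,v^*)$, with $\sigma^2=\sigma^{\#2}=1-\rho$, and with $\kappa^2\ge\rho d/4$.
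\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\varepsilon<1$. Take $c$ from the conjecture applied with $\varepsilon/3$, take $\zeta$ from Lemma~\ref{lem:vectors}, and set $\delta=\zeta/8$. Suppose that an algorithm as in the theorem exists.

Given an instance of Orthogonal Vectors, a \emph{trial} builds the vectors $z_u$, draws $Z_u=Gz_u$, and runs the algorithm for its allotted time. It accepts if the output is a single pair and the two corresponding input vectors are orthogonal. Here $N=2n$ and $d=\exp(\Theta(\sqrt{\log n}))$, so $L^2\le d=n^{o(1)}$. The rounded data can be sampled within total variation distance $o(1)$ in time $n^{1+o(1)}$. Indeed, each coordinate is standard Gaussian, so it is enough to compute it to $O(\log n)$ more digits than are kept. A trial thus takes time $n^{2-\varepsilon+o(1)}$.

If there is no solution, no trial accepts. Otherwise \eqref{planted} holds with probability at least $n^{-\varepsilon/2}$. Since $1/(4\tau)\le\sqrt d\le1/\tau$, the instances in Lemma~\ref{lem:embed} then have, for large $n$,
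\[
\frac{\kappa^2}{\lambda^2}\ge\frac{\rho\sqrt d}{4\sqrt L}\ge\frac{\rho/\tau}{16\sqrt L}\ge\frac{d^{\zeta/2}}{16\sqrt L}\ge d^{\zeta/4}\ge(d/L)^{2\delta}.
\]
So a trial accepts with probability at least $n^{-\varepsilon/2}/2$. Running $O(n^{\varepsilon/2})$ trials decides the instance with bounded error in time $n^{2-\varepsilon/2+o(1)}$. This contradicts the choice of $c$.
\end{proof}

\section{CONCLUSION AND DISCUSSION}

For arbitrary features, unknown noise levels and any number of outliers, the matching map can be recovered in truly subquadratic time at a separation that exceeds the minimax rate by an arbitrarily small power of $d/\log N$. For weakly correlated noise, such a loss is necessary under the Orthogonal Vectors conjecture. The upper bounds use the noise only through \eqref{event}. By the Hoeffding and Bernstein inequalities they extend, with other constants, to noise with independent centered coordinates of variance $\sigma_u^2$ and sub-Gaussian norm $O(\sigma_u)$.

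The results are asymptotic. \Cover{} needs only distance evaluations and sorting, but \Extract{} relies on fast rectangular matrix multiplication, and we make no claim about practical speed. Two questions remain open. The first is the exact exponent of $N$ as a function of $\delta$. The second is whether Theorem~\ref{thm:lower} holds for exactly independent noise. A truly subquadratic algorithm at the minimax rate in that case would also solve the Gaussian light bulb problem with correlation $\rho\to0$ at its information threshold $d\asymp\rho^{-2}\log N$.

\appendix
\section{Proofs of the Lemmas from Section~\ref{sec:proofs}}\label{app}

We use the following bounds of \citet{LM00}. For $x>0$, each of the events $\{\chi^2_d\ge d+2\sqrt{dx}+2x\}$ and $\{\chi_d^2\le d-2\sqrt{dx}\}$ has probability at most $e^{-x}$.

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Fix $u\ne v$ and put $\xi=\xi_u-\xi_v$. By \eqref{noise}, $\xi\sim\mathcal N(0,\varsigma^2\mathbf I_d)$ with $|\varsigma^2-\sigma_u^2-\sigma_v^2|\le4\sigma_0^2/\sqrt d$. In particular $\varsigma^2\le6\sigma_0^2$. The left side of \eqref{event} is at most
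\[
2|\langle\theta_u-\theta_v,\xi\rangle|+\big|\|\xi\|^2-\varsigma^2d\big|+4\sigma_0^2\sqrt d .
\]
Outside an event of probability $2N^{-4}$, the first term is at most $2\varsigma r_{uv}\sqrt{8L}\le14\sigma_0r_{uv}\sqrt L$. Outside another such event, the second is at most $\varsigma^2(4\sqrt{dL}+8L)\le72\sigma_0^2\sqrt{dL}$. A union bound over at most $N^2/2$ pairs gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Put $\epsilon=76\sqrt{L/d}\le1/3$. By \eqref{event}, the squared distance of a matching pair lies between $(1-\epsilon)\sigma_0^2d$ and $(1+\epsilon)\sigma_0^2d$. Any other cross pair has $r_{uv}\ge\kappa\sigma_0\ge152\sigma_0\sqrt L$. Its squared distance is therefore at least
\[
(1-\epsilon)\sigma_0^2d+\kappa^2\sigma_0^2/2>(1+5\epsilon)\sigma_0^2d,
\]
because $\kappa^2\ge961\sqrt{dL}>12\epsilon d$. So the closest cross pair is a matching pair, which gives the first claim. The threshold $(1+3\epsilon)\Phi$ of Step 3 lies between $(1+\epsilon)\sigma_0^2d$ and $(1+5\epsilon)\sigma_0^2d$, since $(1+3\epsilon)(1-\epsilon)\ge1+\epsilon$ and $(1+3\epsilon)(1+\epsilon)\le1+5\epsilon$. This gives the second claim.
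\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twins}]
Let $s_*$ be the least distance between the points of a cross pair. The standard Gaussian density is less than $1/2$, so a union bound gives $\prob(s<N^{-4}s_*)\le N^{-2}$. Chebyshev's inequality for the closest pair gives $\prob(s>Ns_*)\le N^{-2}$. Outside these events, Lemma~\ref{lem:select} shows that $\sigma_0\sqrt d/s\in[1/(2N),2N^4]$. Hence some guess satisfies $\sigma_0\le\bar\sigma\le2\sigma_0$, and then $0<t\le480\sigma_0\sqrt L$.

Let $\sigma_+=\max(\sigma,\sigma^\#)$ and $b_u^*=(\sigma_+^2-\sigma_u^2)d$. These numbers vanish on one sample, and on the other they have a common value in $[0,\bar\sigma^2d]$. So some iteration with this $\bar\sigma$ has $|b_u-b_u^*|\le4\sigma_0^2\sqrt{dL}$ for all $u$. Put
\[
\psi(r)=(r^2+2\sigma_+^2d)^{1/2}\ge(r+\sigma_0\sqrt d)/\sqrt2 .
\]
For distinct $x,y$, inequality \eqref{event} gives $|D(x,y)^2-\psi(r_{xy})^2|\le84\sigma_0\sqrt L\,(r_{xy}+\sigma_0\sqrt d)$. Dividing by $D(x,y)+\psi(r_{xy})\ge\psi(r_{xy})$, we get
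\begin{equation}\label{psi}
|D(x,y)-\psi(r_{xy})|\le84\sqrt2\,\sigma_0\sqrt L\le t/2 .
\end{equation}

Let $\{u,v\}$ be a matching pair and $a\notin\{u,v\}$. Then $r_{ua}=r_{va}$, so \eqref{psi} shows that $u,v$ are $t$-twins. One of $\{u,a\}$ and $\{v,a\}$ is a cross pair that does not match, so $r_{ua}\ge\kappa\sigma_0$. Using \eqref{psi} and $\psi(r)\le r+\psi(0)$, we obtain
\[
D(u,a)-D(u,v)+t\ge\psi(\kappa\sigma_0)-\psi(0)\ge\frac{\sigma_0\kappa^2}{\kappa+3\sqrt d}\ge\frac{\sigma_0}4\min\big(\kappa,\kappa^2/\sqrt d\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
The number $\ell^2-D(x,y)^2$ is the inner product of
\[
\big(Z_x,\ \|Z_x\|^2+b_x,\ 1\big)\qquad\text{and}\qquad\big(2Z_y,\ -1,\ \ell^2-\|Z_y\|^2-b_y\big)
\]
in $\R^{d+2}$. Expanding its $p$-th power by the multinomial theorem gives $\phi$ and $\phi'$ with $r=\binom{d+1+p}{p}$ coordinates. Each coordinate is a multiple of a monomial of degree $p\le L$, so a value of either map costs $\tO(r)$.

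Put $x=d/L\ge1$. From $\alpha\ge1/6$ and $B_0\ge N^{1/4}$ we get $p\ge L/(24\log H)$. Also $\log H\le8\log(ex)$. Therefore
\[
r^{1/p}\le e\Big(1+\frac{d+1}p\Big)\le e(1+48x\log H)\le134\,x\log H\le H .
\]
It follows that $r\le H^p\le HB_0^\alpha$. Finally $H\le4000\,d$, because $d\le N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
\emph{Isolating one solution.} We follow \citet{VV86}. Draw $r$ uniformly from $\{1,\dots,\lceil2\log_2n\rceil+1\}$, and give each input vector an independent uniform label $e\in\{0,1\}^r$. Append $(e,\mathbf 1-e)$ to the vectors of the first list and $(\mathbf 1-e,e)$ to those of the second. A solution survives exactly when its two labels agree, and these events are pairwise independent. If there is a solution, then for some $r$ the expected number $y$ of survivors lies in $(1/4,1/2]$. Exactly one then survives with probability at least $y-y^2\ge3/16$. So with probability $\Omega(1/\log n)$ we obtain an instance of dimension $d_0=O(\log n)$ with a unique solution $(u^*,v^*)$. Assume that this has happened.

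\emph{Creating a gap.} We use Theorem 3.1 of \citet{Rub18}. For every $T\in[2,d_0]$ it provides the following protocol, computable in time polynomial in $d_0$. Alice and Bob each hold a vector in $\{0,1\}^{d_0}$. Merlin sends Alice $O(d_0\log T/T)$ bits. Alice and Bob then toss $O(\log d_0)$ common coins, Bob sends Alice $b=O(T\log T)$ bits, and Alice accepts or rejects. If the vectors are orthogonal, some message of Merlin makes Alice accept with probability one. Otherwise she accepts with probability at most $1/2$, whatever Merlin sends.

Choose a constant $T$ so large that Merlin has at most $n^{\varepsilon/5}$ possible messages. Then $b$ is a constant. Draw one message uniformly. With probability at least $n^{-\varepsilon/5}$, it makes Alice accept $(u^*,v^*)$ with probability one. Assume this too.

Let $\mathcal C$ be the set of coin outcomes. We define vectors indexed by $\mathcal C\times\{0,1\}^b$ and one extra coordinate. For $u$ in the first list, $a_u$ equals $(|\mathcal C|2^b)^{-1/2}$ at the pairs (coins, message of Bob) that Alice accepts on input $u$, and $0$ at the other pairs. Its extra coordinate is the nonnegative number that makes it a unit vector. For $v$ in the second list, $a_v$ equals $|\mathcal C|^{-1/2}$ at the pairs that Bob produces on input $v$, and $0$ elsewhere. All these are unit vectors. For a cross pair, $\langle a_u,a_v\rangle$ is $2^{-b/2}$ times the acceptance probability.

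\emph{Separating vectors of the same list.} Put $h=\lceil20/\varepsilon\rceil$ and $k=\lceil(h^{-1}\log_2n)^{1/2}\rceil$, and let $\mathbb F$ be the field with $2^{hk}$ elements. A polynomial $\sum_ic_iY^{2^i}$ over $\mathbb F$ is called linearized. There are $2^{hk^2}\ge n$ linearized polynomials of degree at most $2^{k-1}$. Assign such a polynomial $P_u$ to each input vector, injectively within each list. Draw a uniform monic linearized polynomial $Q$ of degree $2^{2k}$. Let $c_u\in\R^{\mathbb F\times\mathbb F}$ be $2^{-hk/2}$ times the indicator of the graph of $P_u$ for $u$ in the first list, and of the graph of $Q+P_u$ for $u$ in the second.

These are unit vectors, and an inner product is $2^{-hk}$ times the number of points where two polynomials agree. Hence $\langle c_x,c_y\rangle\le2^{k-hk}$ for distinct $x,y$ in the same list, and $\langle c_x,c_y\rangle\le2^{2k-hk}$ for cross pairs. Equality holds for $(u^*,v^*)$ when $Q+P_{u^*}+P_{v^*}$ has $2^{2k}$ distinct roots. This polynomial is uniform among the $2^{2hk^2}$ monic linearized polynomials of degree $2^{2k}$. For each $\mathbb F_2$-subspace $W\subset\mathbb F$ of dimension $2k$, the product $\prod_{y\in W}(Y-y)$ is one of them \citep[Section~3.4]{LN97}. There are at least $2^{2k(hk-2k)}$ such subspaces, as one sees by counting graphs of linear maps. So equality holds with probability at least $2^{-4k^2}\ge n^{-\varepsilon/5-o(1)}$. Assume that it does.

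\emph{Combining the two parts.} Set
\[
p=\Big\lfloor\frac{k}{1+b}\Big\rfloor,\qquad z_u=a_u^{\otimes p}\otimes c_u,\qquad\rho=2^{-bp/2+2k-hk},\qquad\tau=2^{-p}\rho .
\]
Then $\langle z_{u^*},z_{v^*}\rangle=\rho$, and every other cross pair has inner product in $[0,\tau]$. Since $p(1+b/2)\le k$, we have $\tau\ge2^{k-hk}$, so pairs within a list also have inner product in $[0,\tau]$. This is \eqref{planted}. The three events assumed above hold together with probability at least $n^{-2\varepsilon/5-o(1)}\ge n^{-\varepsilon/2}$.

The vectors $z_u$ have dimension $(\log n)^{O(p)}\,2^{2hk}=n^{o(1)}$, and each is computed in time $n^{o(1)}$. The bounds $2^{k-hk}\le\tau\le\rho\le2^{2k-hk}$ give the stated orders of $\rho$ and $\tau$. Finally, for large $n$ we have $\rho/\tau=2^p\ge2^{k/(2+2b)}\ge\tau^{-\zeta}$ with $\zeta=1/(2h(1+b))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $\Pi$ be the orthogonal projection onto the plane spanned by $z_{u^*}$ and $z_{v^*}$. Let $e$ be the unit vector in the direction of $z_{u^*}+z_{v^*}$, and put
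\[
M=\rho(\mathbf I-\Pi)+\frac{2\rho}{1+\rho}\,ee^\top .
\]
Then $0\preceq M\preceq\mathbf I$. So $G$ has the law of $G_1M^{1/2}+G_2(\mathbf I-M)^{1/2}$, where $G_1$ and $G_2$ are independent copies of $G$. Define
\[
\theta_x=G_1M^{1/2}z_x,\qquad\xi_x=G_2(\mathbf I-M)^{1/2}z_x,
\]
and condition on $G_1$. The features are then deterministic, and the noise is centered Gaussian with $\Gamma_{xy}=\langle z_x,z_y\rangle-z_x^\top Mz_y$. Since $M(z_{u^*}-z_{v^*})=0$, we have $\theta_{u^*}=\theta_{v^*}$.

We check \eqref{noise}. For $x,y\in\{u^*,v^*\}$ we have $\langle z_x,e\rangle\langle z_y,e\rangle=(1+\rho)/2$. Hence $z_x^\top Mz_y=\rho$ and $\Gamma_{xy}=(1-\rho)\mathbf 1\{x=y\}$. Now let $x\notin\{u^*,v^*\}$. The Gram matrix of $z_{u^*},z_{v^*}$ has least eigenvalue $1-\rho$, so $\|\Pi z_x\|^2\le2\tau^2/(1-\rho)\le4\tau^2$. The matrix $E=M-\rho\mathbf I$ satisfies $E=\Pi E\Pi$ and has operator norm $\rho$. Therefore, for every $y$,
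\begin{equation}\label{Mbound}
\big|z_x^\top Mz_y-\rho\langle z_x,z_y\rangle\big|\le2\rho\tau .
\end{equation}
It follows that $|\Gamma_{xy}-(1-\rho)\mathbf 1\{x=y\}|\le(1-\rho)\tau+2\rho\tau\le2\tau\le d^{-1/2}$. As $\sigma_0^2=2(1-\rho)\in[1,2]$, this proves \eqref{noise}.

For the separation, let $x\ne y$ and $\{x,y\}\ne\{u^*,v^*\}$. The identities above and \eqref{Mbound} give
\[
(z_x-z_y)^\top M(z_x-z_y)\ge2(\rho-2\rho\tau)-6\rho\tau\ge\rho .
\]
The variable $\|\theta_x-\theta_y\|^2$ is this number times a $\chi^2_d$ variable, and $\prob(\chi^2_d\le d/2)\le e^{-d/16}$. So with probability at least $1-N^2e^{-d/16}$ over $G_1$, all these squared distances are at least $\rho d/2$. Then $\kappa^2\ge\rho d/4$.
\end{proof}

\end{document}
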